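\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^{n}}
\newcommand{\bn}{\bar{\nabla}}
\newcommand{\td}{\widetilde}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Inverse anisotropic curvature flows]{Inverse anisotropic curvature flows of star-shaped hypersurfaces: \\ asymptotic convergence and curvature blow-up}
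\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $W\subset\R^{n+1}$ be a smooth, uniformly convex Wulff shape, and consider the flow
\[
\partial_\tau X=F(\kappa)^{-\alpha}\nu_W,\qquad 0<\alpha\le1,
\]
where $\nu_W$ and $\kappa$ are the anisotropic normal and principal curvatures. We show that every star-shaped admissible hypersurface has a unique global viscosity evolution, that this evolution is smooth after a finite time, and that after rescaling it converges in $C^\infty$ to a dilate of $\partial W$, at the optimal exponential rate. The curvature function $F$ need not be concave; for $\alpha=1$ it is subject to one first-order inequality, which holds for all Hessian quotients. We also show that classical solutions do not suffice. If $F=(\sigma_k/\sigma_l)^{1/(k-l)}$ with $1\le l<k\le n-1$, then for every $W$ other than an ellipsoid there is a star-shaped $k$-convex hypersurface whose curvature blows up in finite time. For these speeds and symmetric $W$, the Gerhardt--Urbas theorem therefore holds in its classical form exactly when $W$ is an ellipsoid. The convergence proof adapts the residual argument of Sheng--Sheng--Yang, which uses neither a monotone functional nor a curvature estimate. The star-shaped case was previously known for the anisotropic mean curvature, by work of Xia.
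\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Gerhardt \cite{Ger90} and Urbas \cite{Urb90} proved that a star-shaped hypersurface expanding by the reciprocal of a concave curvature function stays smooth for all time and becomes round; see \cite{Ger14} for powers of the speed less than one. Their theorem underlies the proof by Guan and Li \cite{GL09} of the quermassintegral inequalities for star-shaped $k$-convex domains. This paper concerns the corresponding problem in anisotropic geometry, where the unit ball is replaced by a general convex body.

We first describe the flow. Let $n\ge2$, and let $W\subset\R^{n+1}$ be a convex body with the origin in its interior, whose boundary is smooth and has positive Gauss curvature. Let $\gamma$ be its support function, homogeneous of degree one on $\R^{n+1}$. If $M$ is a hypersurface with outer unit normal $\nu$, its anisotropic normal is $\nu_W=D\gamma(\nu)\in\partial W$. Its anisotropic principal curvatures $\kappa=(\kappa_1,\dots,\kappa_n)$ are the eigenvalues of $d\nu_W$. They all equal $1$ on $\partial W$.

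Let $\Gamma\subset\R^n$ be an open symmetric cone which contains the positive cone $\Gamma_+$ and satisfies $\Gamma+\overline{\Gamma}_+\subset\Gamma$. Throughout, $F\in C^\infty(\Gamma)\cap C^0(\overline\Gamma)$ is symmetric, positive in $\Gamma$ and homogeneous of degree one, with
\begin{equation}\label{eq:F}
F_i:=\frac{\partial F}{\partial\kappa_i}>0\ \text{ in }\Gamma,\qquad F=0\ \text{ on }\partial\Gamma,\qquad F(1,\dots,1)=1 .
\end{equation}
We call $M$ \emph{admissible} if $\kappa\in\Gamma$ everywhere, and \emph{star-shaped} if it is closed and connected and $\ip{X}{\nu}>0$. The main examples are the Hessian quotients
\begin{equation}\label{eq:quot}
F=c_{k,l}\Big(\frac{\sigma_k}{\sigma_l}\Big)^{1/(k-l)},\qquad 0\le l<k\le n,
\end{equation}
on $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$, where $c_{k,l}$ is the normalizing constant. For these, admissible means $k$-convex with respect to $W$. The inverse anisotropic curvature flow is
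\begin{equation}\label{eq:flow}
\partial_\tau X=F(\kappa)^{-\alpha}\nu_W,\qquad 0<\alpha\le1,
\end{equation}
and a time-dependent dilation turns it into the normalized flow
\begin{equation}\label{eq:normflow}
\partial_tX=F(\kappa)^{-\alpha}\nu_W-X .
\end{equation}
The problem is to decide whether every star-shaped admissible hypersurface evolves smoothly for all time under \eqref{eq:normflow} and converges to a dilate of $\partial W$.

We next recall what is known. Xia \cite{Xia17a} gave an affirmative answer for the inverse anisotropic mean curvature flow, and deduced an anisotropic Minkowski inequality. In \cite{Xia17b} he treated a class of fully nonlinear speeds for strictly convex initial data, where the Gauss map parametrization is available. The locally constrained flow of Wei and Xiong \cite{WX22} also starts from convex hypersurfaces. Recent work on nonconvex data includes the regularity theory of Gao, Wei and Zhou \cite{GWZ26} for the weak anisotropic inverse mean curvature flow, and J.~Li's extension \cite{Li26} of the isotropic theory to spiral-star-shaped domains. To our knowledge the fully nonlinear anisotropic problem for star-shaped data has remained open. The difficulty is the curvature estimate, since the operator itself depends on the normal.

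When $W$ is a ball there are also results for nonconcave $F$. Li, Wang and Wei \cite{LWW19} obtained smooth convergence for convex surfaces. Chow and Gulliver \cite{CG01} used reflection to show that viscosity solutions of expanding flows become round in the Lipschitz sense.

Our first theorem gives convergence for every $W$. For $\alpha=1$ we use the condition
\begin{equation}\label{eq:N}
\sum_iF_i\,\kappa_i^2\ge F^2\qquad\text{in }\Gamma,
\end{equation}
which holds for all the quotients \eqref{eq:quot} and for many nonconcave functions (Remark \ref{rem:N}). We write star-shaped hypersurfaces as
\begin{equation}\label{eq:graph}
M_t=\{e^{\varphi(x,t)}D\gamma(x):x\in\Sn\}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $0<\alpha\le1$ and let $F$ be as above. If $\alpha=1$, assume that \eqref{eq:N} holds or that $W$ is the unit ball. For every smooth star-shaped admissible initial hypersurface, \eqref{eq:normflow} has a unique continuous viscosity solution $\varphi$ on $\Sn\times[0,\infty)$.

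Moreover, there is $T_0<\infty$ such that $M_t$ is a smooth strictly convex solution for $t\ge T_0$, and there is a constant $\varphi_\infty$ such that
\begin{equation}\label{eq:rate}
\norm{\varphi(\cdot,t)-\varphi_\infty}_{C^j(\Sn)}\le C_je^{-\omega t}\qquad(j\ge0,\ t\ge T_0).
\end{equation}
Here $\omega=1-\alpha$ and $\varphi_\infty=0$ if $\alpha<1$, while $\omega=1$ if $\alpha=1$. These exponents are optimal.
\end{theorem}

The second theorem shows that one cannot take $T_0=0$. The missing curvature estimate is false.

\begin{theorem}\label{thm:blowup}
Let $F$ be given by \eqref{eq:quot} with $1\le l<k\le n-1$, and let $0<\alpha\le1$. If $W$ is not an ellipsoid, there is a smooth star-shaped $k$-convex hypersurface whose classical evolution under \eqref{eq:flow} exists only on a finite interval $[0,\tau_*)$. On this interval it is star-shaped, $F$ stays between two positive constants, and $\max\kappa_i\to\infty$ as $\tau\uparrow\tau_*$.
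\end{theorem}

\begin{corollary}\label{cor:main}
Let $F$ and $\alpha$ be as in Theorem \ref{thm:blowup}, and let $W=-W$. Then every smooth star-shaped $k$-convex hypersurface has a global smooth evolution under \eqref{eq:flow} if and only if $W$ is an ellipsoid.
\end{corollary}

The case $l=k-1$, $\alpha=1$ is the anisotropic version of the flow used in \cite{GL09}. So that proof of the quermassintegral inequalities cannot be carried over to any other normed space by means of classical solutions, for any $2\le k\le n-1$.

Theorem \ref{thm:main} has to be proved without a curvature estimate, and for general $F$ no monotone functional is available either. We use the idea of H.~Sheng, W.~Sheng and J.~Yang \cite{SSY26}, who studied the contracting flows with speed $f(\nu)\abs{X}^{a}\sigma_k$, $a>k+1$. They showed that homogeneity gives the relative residual of the normalized flow a closed maximum principle, which precedes all curvature estimates and drives the convergence. In our setting the residual is
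\begin{equation}\label{eq:residual}
p=\partial_t\varphi=\frac{F^{-\alpha}}{u}-1,\qquad u=\frac{\ip{X}{\nu}}{\gamma(\nu)} .
\end{equation}
Bounds for this quantity along smooth isotropic flows go back to \cite{Ger90,Urb90}. We recast the argument of \cite{SSY26} as a comparison of the solution with its own time translates, and in this form it survives the singularities of Theorem \ref{thm:blowup}. It shows that the speed, which is infinite outside $\Gamma$, can be truncated without changing the solution. This yields existence, and it allows us to apply the small perturbation theorem of Savin \cite{Sav07} in the parabolic form due to Y.~Wang \cite{Wang13}. The decay of $p$ then gives \eqref{eq:rate}.

For Theorem \ref{thm:blowup} we continue the flow through an infinite principal curvature. Andrews, McCoy and Zheng \cite{AMZ13} used such a continuation to exhibit loss of smoothness for convex contracting flows; see also \cite{GRW15} for the failure of curvature estimates for quotient equations with normal dependence. The mechanism here is that the admissible cone along an edge moves with the normal. We show that it does so for every $W$ which is not an ellipsoid, and that any such motion forces a singularity.

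Section \ref{sec:prelim} sets up the scalar equations. Section \ref{sec:residual} contains the comparison principle, the residual estimate and the existence proof. Section \ref{sec:c0c1} gives the $C^0$ and gradient bounds, Section \ref{sec:reg} the eventual regularity, and Section \ref{sec:conv} the exponential convergence. Section \ref{sec:blowup} proves Theorem \ref{thm:blowup} and ends with the cases we leave open.

\section{Anisotropic curvatures and scalar equations}\label{sec:prelim}

We put $m=1-\alpha\ge0$ and write $\bn$ for the connection of the round sphere. Flows are considered up to tangential reparametrization. We extend $F$ by zero outside $\Gamma$. The extension is continuous and nondecreasing in each variable, and $F^{-\alpha}$ is continuous with values in $(0,\infty]$.

\subsection{Level sets}
For $\xi\ne0$ let $g_\xi$ be the inverse of $D^2\gamma(\xi)$ on $\xi^\perp$. It is the second fundamental form of $\partial W$ at $D\gamma(\xi)$ with respect to $\xi$. For a symmetric matrix $A$, let $\kappa(\xi,A)$ be the eigenvalues of $A|_{\xi^\perp}$ with respect to $g_\xi$. A level set of a function $\eta$ increasing outwards has curvatures $\kappa(D\eta,D^2\eta)$. Set
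\[
G(\xi,A)=\gamma(\xi)\,F(\kappa(\xi,A))^{-\alpha}\in(0,\infty].
\]
Then $G$ is continuous, nonincreasing in $A$, and
\begin{equation}\label{eq:geometric}
G(c\xi,\,cA+\xi\otimes\xi'+\xi'\otimes\xi)=c\,G(\xi,A)\qquad(c>0,\ \xi'\in\R^{n+1}).
\end{equation}

\subsection{Normalization and the radial equation}
Let $R'(\tau)=R^\alpha$, $R(0)=1$. If $X$ solves \eqref{eq:flow}, then $X/R$ solves \eqref{eq:normflow} in the time $t=\log R$. By \eqref{eq:residual} and homogeneity, \eqref{eq:normflow} is the equation
\begin{equation}\label{eq:scalar}
\varphi_t=e^{-m\varphi}P[\varphi]-1,\qquad P[\varphi]=P(x,\bn\varphi,\bn^2\varphi)\in(0,\infty].
\end{equation}
The function $P$ is nondecreasing in the Hessian and $P(x,0,0)=1$. Near $(x,0,0)$ it is smooth and uniformly elliptic. For $K\in(0,\infty]$ we also consider the truncated equation
\begin{equation}\label{eq:trunc}
\varphi_t=\min\{e^{-m\varphi}P[\varphi],\,K\}-1 .
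\end{equation}
Viscosity subsolutions and supersolutions have their usual meaning \cite{CIL92}. They are assumed to be bounded on bounded time intervals.

Let $\Omega_t$ be the closed region bounded by $e^tM_t$. Its gauge $\psi(\cdot,t)$ is the positively $1$-homogeneous function with $\psi(D\gamma(x),t)=e^{-t-\varphi(x,t)}$, so that $\Omega_t=\{\psi(\cdot,t)\le1\}$. For smooth $\varphi$, equation \eqref{eq:trunc} reads
\begin{equation}\label{eq:gauge}
-\psi_t=\min\big\{(e^t\psi)^mG(D\psi,D^2\psi),\ K\ip{X}{D\psi}\big\},\qquad X\ne0 .
\end{equation}
The same correspondence holds in the viscosity sense. Namely, $\varphi$ is a subsolution of \eqref{eq:trunc} if and only if every smooth $\eta$ touching $\psi$ from below at a point with $X\neq0$, $t>0$ satisfies
\begin{equation}\label{eq:test}
-\eta_t\le\min\big\{(e^t\psi)^mG(D\eta,D^2\eta),\ K\ip{X}{D\eta}\big\}
\end{equation}
there. Supersolutions correspond to touching from above and the reverse inequality. Indeed, $\ip{X}{D\eta}=\psi>0$ at a touching point. So the level set of $\eta$ through that point is locally a level set of a smooth homogeneous function, which touches $\psi$ from the same side. By \eqref{eq:geometric}, the inequality depends only on this moving level set. For the same reason, \eqref{eq:test} and its reverse also hold for functions touching $\beta(\psi)$, whenever $\beta$ is smooth and $\beta'>0$.

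\subsection{Linearization at the Wulff shape}
Write $b[h]=\bn^2h+h\bar g$, and let $b^{ij}$ be the inverse of $b[\gamma]$. The hypersurface with $\varphi=\eps\zeta$ has support function $h=\gamma(1+\eps\zeta)+O(\eps^2)$. The numbers $1/\kappa_i$ are the eigenvalues of $b[h]$ with respect to $b[\gamma]$. Since $F_i(1,\dots,1)=1/n$, the linearization of $P$ at $0$ is $\alpha\cL$, where
\[
\cL\zeta=\frac1n\,b^{ij}b[\gamma\zeta]_{ij}-\zeta=\frac{1}{n\gamma\det b[\gamma]}\,\bn_i\big(\gamma^2\det b[\gamma]\;b^{ij}\zeta_j\big).
\]
Up to a factor this is the Hilbert--Brunn--Minkowski operator of $W$; see \cite{KM22}. It is elliptic, and symmetric with respect to $d\mu=\gamma\det b[\gamma]\,dx$. Let $L$ be the body with support function $\gamma(1+\eps\zeta)$. Minkowski's quadratic inequality \cite[Theorem 7.2.1]{Sch14},
\[
V(L,W,\dots,W)^2\ge V(L,L,W,\dots,W)\,V(W),
\]
gives Hilbert's spectral gap
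\begin{equation}\label{eq:gap}
-\int_{\Sn}\zeta\cL\zeta\,d\mu\ge\int_{\Sn}\zeta^2\,d\mu\qquad\text{whenever }\int_{\Sn}\zeta\,d\mu=0 .
\end{equation}

\begin{remark}\label{rem:N}
Let $E_j=\sigma_j/\binom nj$, with $E_{n+1}=0$. For the quotient \eqref{eq:quot},
\[
\sum_iF_i\kappa_i^2=\frac{F}{k-l}\Big((n-l)\frac{E_{l+1}}{E_l}-(n-k)\frac{E_{k+1}}{E_k}\Big)\ge F^2,
\]
because Newton's inequalities give $E_{l+1}/E_l\ge F\ge E_{k+1}/E_k$ in $\Gamma_k$. Condition \eqref{eq:N} also holds for $\abs{\kappa}/\sqrt n$ on $\Gamma_+$, and it is preserved by weighted geometric means. It therefore holds for $(\abs{\kappa}/\sqrt n)^aE_n^{(1-a)/n}$, $0<a<1$, which is not concave for $a$ near $1$.
\end{remark}

\section{The residual estimate and long-time existence}\label{sec:residual}

The dependence of $P$ on $x$ and $\bn\varphi$ is an obstacle to doubling variables on the sphere. We double them in $\R^{n+1}$, where $G$ is translation invariant, as in the level set method \cite{Gig06}.

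\begin{lemma}[Comparison]\label{lem:comparison}
Let $K\in(0,\infty]$. Let $\varphi_1$ be a supersolution and $\varphi_2$ a subsolution of \eqref{eq:trunc} on $\Sn\times[0,T_1)$. If $\varphi_2\le\varphi_1$ at $t=0$, then $\varphi_2\le\varphi_1$ everywhere.
\end{lemma}

\begin{proof}
The gauge $\psi_1$ is upper semicontinuous and $\psi_2$ is lower semicontinuous. Both are comparable to $\abs{X}$ on compact time intervals. Along a ray on which $\psi_1=c\psi_2$, the maximum of $\psi_1-\frac12\psi_2^2$ is $\frac12c^2$. So if the conclusion fails, there are $T<T_1$ and $\delta>0$ with
\[
\Theta:=\sup_{\R^{n+1}\times[0,T)}\Big(\psi_1-\frac12\psi_2^2-\frac{\delta}{T-t}\Big)>\frac12 .
\]
The function in parentheses is at most $\frac12$ where $t=0$ or $X=0$. Let $(X,t,X',t')$, with $t<T$ and $t'\le T$, maximize
\[
\psi_1(X,t)-\frac12\psi_2(X',t')^2-\frac{\abs{X-X'}^2+\abs{t-t'}^2}{2\eps}-\frac{\delta}{T-t}.
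\]
As $\eps\to0$ these points stay bounded, $(\abs{X-X'}^2+\abs{t-t'}^2)/\eps\to0$, and every limit point realizes $\Theta$ \cite[Lemma 3.1]{CIL92}. Hence, for small $\eps$, we have $X,X'\ne0$ and $t,t'\in(0,T)$. Since $r\le\frac12+\frac12r^2$, we also have $\psi_1(X,t)\ge\psi_2(X',t')+\Theta-\frac12$. Therefore
\[
c_1:=(e^t\psi_1(X,t))^m\ \ge\ c_2:=(e^{t'}\psi_2(X',t'))^m
\]
for small $\eps$.

Apply the theorem on sums \cite[Theorem 3.2]{CIL92} in the space-time variables. It gives a limiting superjet of $\psi_1$ and a limiting subjet of $\frac12\psi_2^2$ with the same spatial gradient $\xi=(X-X')/\eps$. Their spatial Hessians satisfy $A_1\le A_2$, and their time derivatives satisfy $a_1-a_2\ge\delta/T^2$. Moreover $\ip{X}{\xi}=\psi_1(X,t)>0$, so $\xi\ne0$. Thus
\begin{align*}
-a_1&\ge\min\{c_1G(\xi,A_1),K\ip{X}{\xi}\},\\
-a_2&\le\min\{c_2G(\xi,A_2),K\ip{X'}{\xi}\}.
\end{align*}
We have $c_2G(\xi,A_2)\le c_1G(\xi,A_1)$. If $K=\infty$ this gives $a_1\le a_2$. If $K<\infty$ it gives $\delta/T^2\le K\abs{X-X'}^2/\eps\to0$. Both are contradictions.
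\end{proof}

Let $\varphi_0$ describe the initial hypersurface, and let $p_0=e^{-m\varphi_0}P[\varphi_0]-1$ be its residual. By admissibility and star-shapedness, $p_0$ is smooth and $p_0>-1$. Put
\[
p_-=\min\{0,\min p_0\}>-1,\qquad p_+=\max\{0,\max p_0\}.
\]
The next result is the viscosity counterpart of \cite[Proposition 4.3]{SSY26}.

\begin{proposition}[The residual estimate]\label{prop:residual}
Equation \eqref{eq:scalar} has a unique continuous viscosity solution $\varphi$ on $\Sn\times[0,\infty)$ with initial value $\varphi_0$. It satisfies
\begin{equation}\label{eq:p-bound}
p_-\le\frac{\varphi(x,t+s)-\varphi(x,t)}{s}\le p_+\qquad(s>0,\ t\ge0),
\end{equation}
and it solves \eqref{eq:trunc} for every $K>1+p_+$.
\end{proposition}

\begin{proof}
Fix a finite $K>1+p_+$. The right side of \eqref{eq:trunc} is real valued, continuous, independent of $t$ and nonincreasing in $\varphi$. Consequently $\varphi_0+p_+t$ is a supersolution and $\varphi_0+p_-t$ is a subsolution. Perron's method \cite[Section 4]{CIL92} and Lemma \ref{lem:comparison} give a continuous solution $\varphi$ between them. This is \eqref{eq:p-bound} at $t=0$.

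Since $p_+\ge0\ge p_-$, the function $\varphi+p_+s$ is a supersolution and $\varphi+p_-s$ is a subsolution. Comparing both with the solution $\varphi(\cdot,\cdot+s)$ proves \eqref{eq:p-bound} for all $t$.

It remains to remove the truncation. A subsolution of \eqref{eq:trunc} is a subsolution of \eqref{eq:scalar}. If $\zeta$ touches $\varphi$ from below, then \eqref{eq:p-bound} gives $\zeta_t\le p_+$ at the touching point. There
\[
K>1+\zeta_t\ge\min\{e^{-m\varphi}P[\zeta],K\},
\]
so the minimum is the first entry. Thus $\varphi$ solves \eqref{eq:scalar}. Uniqueness is Lemma \ref{lem:comparison} with $K=\infty$, and it shows that $\varphi$ does not depend on $K$.
\end{proof}

By Lemma \ref{lem:comparison}, $\varphi$ agrees with the classical solution for as long as the latter exists and is star-shaped.

\section{Uniform bounds for the radial function and its gradient}\label{sec:c0c1}

\begin{lemma}\label{lem:c0}
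If $\alpha<1$, then $\abs{\varphi(\cdot,t)}\le Ce^{-mt}$. If $\alpha=1$, then $\max\varphi(\cdot,t)$ is nonincreasing and $\min\varphi(\cdot,t)$ is nondecreasing.
\end{lemma}

\begin{proof}
Compare with the spatially constant solutions of \eqref{eq:scalar}. These are $m^{-1}\log(1+ce^{-mt})$, $c>-1$, if $m>0$, and the constants if $m=0$.
\end{proof}

In the rest of this section $\alpha=1$. The isotropic gradient estimate comes from invariance under rotations, which is now lost. We replace it by a property of the parallel sets $\Omega_t+se^tW$.

\begin{lemma}\label{lem:parallel}
Let $\alpha=1$ and assume \eqref{eq:N}. For each $s>0$, the regions $\Omega_t+se^tW$ define a continuous subsolution of \eqref{eq:scalar}.
\end{lemma}

\begin{proof}
\emph{Step 1: testing the regions.}
Suppose that a smooth function $\eta$, restricted to $\{\psi\le1\}$, has a local maximum at $(X_0,t_0)$, where $t_0>0$ and $D\eta\ne0$. We claim that
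\begin{equation}\label{eq:settest}
-\eta_t\le G(D\eta,D^2\eta)\qquad\text{at }(X_0,t_0).
\end{equation}
We may assume that the maximum is strict. Minimize $j^{-1}e^{j(\psi-1)}-\eta$ over a small closed ball about $(X_0,t_0)$. The minimum is at most $j^{-1}-\eta(X_0,t_0)$. So the minimizers satisfy $\psi\le1+o(1)$ and $\eta\ge\eta(X_0,t_0)-j^{-1}$, and they converge to $(X_0,t_0)$. At each of them \eqref{eq:test} holds with $m=0$ and $K=\infty$. Letting $j\to\infty$ proves the claim.

\medskip\noindent\emph{Step 2: transfer of a test function.}
The set $\Omega_t+se^tW$ is a union of convex bodies containing $se^tW$. Hence it is compact and star-shaped, with a continuous gauge $\psi^s$. Let $\eta$ touch $\psi^s$ from below at $(Y_0,t_0)$. By homogeneity we may assume $\psi^s(Y_0,t_0)=1$. At this point put
\[
\xi=D\eta,\qquad \lambda=\kappa(\xi,D^2\eta),\qquad V=-\eta_t/\gamma(\xi),\qquad r=se^{t_0}.
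\]
We must show that $V\le1/F(\lambda)$, and we may assume $\lambda\in\Gamma$.

Write $Y_0=X_0+rw_0$ with $X_0\in\Omega_{t_0}$ and $w_0\in W$. Near $Y_0$ we have $\eta(\cdot,t_0)\le1$ on $X_0+rW$. Therefore $w_0=D\gamma(\xi)$ and $r\lambda_i\le1$ for all $i$. Choose a $g_\xi$-orthonormal basis $e_i$ of $\xi^\perp$ which diagonalizes $D^2\eta$. For $r'<r$ close to $r$, let $\ell_i=\lambda_i/(1-r'\lambda_i)$. Choose a smooth map $w$ from a neighborhood of $X_0$ to $\partial W$ with $w(X_0)=w_0$ and $dw(e_i)=\ell_ie_i$ at $X_0$. The function
\[
\td\eta(X,t)=\eta\big(X+se^tw(X),t\big)
\]
has a local maximum on $\{\psi\le1\}$ at $(X_0,t_0)$. There $\ip{\xi}{dw}=0$ and $\ip{\xi}{d^2w}=-g_\xi(dw,dw)$. It follows that $D\td\eta=\xi$ and $-\td\eta_t/\gamma(\xi)=V-r$, and that $\kappa(\xi,D^2\td\eta)$ has entries
\[
\lambda_i(1+r\ell_i)^2-r\ell_i^2=\ell_i+(r-r')\,\ell_i^2\,\big(1+(r-r')\lambda_i\big)\ge\ell_i .
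\]
By \eqref{eq:settest}, $V-r\le1/F(\ell)$.

\medskip\noindent\emph{Step 3: use of \eqref{eq:N}.}
For $0\le\rho\le r'$ put $\kappa_i(\rho)=\lambda_i/(1-\rho\lambda_i)$. Then $\kappa_i'=\kappa_i^2$, so $\kappa(\rho)\in\Gamma$ and
\[
\frac{d}{d\rho}\frac1{F(\kappa(\rho))}=-\frac{\sum_iF_i\kappa_i^2}{F^2}\le-1 .
\]
Hence $V-r\le1/F(\ell)\le1/F(\lambda)-r'$. Now let $r'\uparrow r$.
\end{proof}

\begin{proposition}\label{prop:c1}
Let $\alpha=1$, and assume that \eqref{eq:N} holds or that $W$ is the unit ball. Then the Lipschitz constant of $\varphi(\cdot,t)$ is bounded independently of $t$.
\end{proposition}

\begin{proof}
If $W$ is the unit ball, Lemma \ref{lem:comparison} shows that $\sup_x\abs{\varphi(Ox,t)-\varphi(x,t)}$ is nonincreasing for each rotation $O$, and the assertion follows.

Assume \eqref{eq:N}. Since $\psi(\cdot,0)$ is Lipschitz, there is $a>0$ such that $\Omega_0+asW\subset(1+s)\Omega_0$ for all $s>0$. The regions $(1+s)\Omega_t$ define a solution, because $m=0$. By Lemmas \ref{lem:parallel} and \ref{lem:comparison},
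\[
\Omega_t+ase^tW\subset(1+s)\Omega_t\qquad(s>0,\ t\ge0).
\]
Let $\gamma^\circ$ be the gauge of $W$. The inclusion says that
\[
\psi(X+Z,t)\le\psi(X,t)+a^{-1}e^{-t}\gamma^\circ(Z)
\]
when $\psi(X,t)=1$, and hence for all $X$ by homogeneity. So $e^t\psi$ is uniformly Lipschitz. On $\partial W$ it equals $e^{-\varphi}$, and $\varphi$ is bounded by Lemma \ref{lem:c0}.
\end{proof}

\section{Uniform convergence and eventual regularity}\label{sec:reg}

In this section and the next we assume the hypotheses of Theorem \ref{thm:main}.

\begin{proposition}\label{prop:c0conv}
As $t\to\infty$, $\varphi(\cdot,t)$ converges uniformly to a constant $\varphi_\infty$.
\end{proposition}

\begin{proof}
For $\alpha<1$ this is Lemma \ref{lem:c0}, with $\varphi_\infty=0$. Let $\alpha=1$, and let $c_-\le c_+$ be the limits of $\min\varphi(\cdot,t)$ and $\max\varphi(\cdot,t)$. By Proposition \ref{prop:c1} there are times $t_j\to\infty$ such that $\varphi(\cdot,t_j)$ converges uniformly to some $\varphi_*$. Its minimum is $c_-$ and its maximum is $c_+$.

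Suppose that $c_-<c_+$. Choose a smooth $\zeta\ge0$, $\zeta\not\equiv0$, with $c_-+\zeta\le\varphi_*$, and solve $Z_t=\cL Z$, $Z(\cdot,0)=\zeta$. By the strong maximum principle, $Z(\cdot,1)\ge c>0$. For $t\in[0,1]$ and small $\eps>0$ we have $P[\eps Z]-1\ge\eps\cL Z-C\eps^2$. Hence $\eps Z-C\eps^2t$ plus any constant is a subsolution. Comparison starting at time $t_j$ gives
\[
\min\varphi(\cdot,t_j+1)\ge c_-+c\eps-C\eps^2-o(1)\qquad(j\to\infty).
\]
For small $\eps$ this contradicts the definition of $c_-$.
\end{proof}

We use the following case of the small perturbation theorem \cite[Theorem 1.1]{Wang13}. Let $\cQ(A,\xi,v,x)$ be real valued, continuous and nondecreasing in $A$, with $\cQ(0,0,0,x)=0$. Suppose that it is smooth and uniformly elliptic on the set $\abs A+\abs\xi+\abs v\le\delta$, $x\in\overline B_1$. Then for each $\theta\in(0,1)$ there is $\eps>0$ with the following property. Every continuous viscosity solution of $v_t=\cQ(D^2v,Dv,v,x)$ in $B_1\times(-1,0]$ with $\abs v\le\eps$ is of class $C^{2+\theta,1+\theta/2}$ in $B_{1/2}\times(-\frac14,0]$, with norm at most $\delta$.

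\begin{proposition}[Eventual regularity]\label{prop:smooth}
There is $T_0$ such that $\varphi$ is smooth on $\Sn\times[T_0,\infty)$. Moreover $\varphi(\cdot,t)\to\varphi_\infty$ in $C^\infty(\Sn)$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:residual}, $\varphi$ solves \eqref{eq:trunc} with a finite $K>1$. In local coordinates $v=\varphi-\varphi_\infty$ therefore solves an equation of the type just described, for all small $\delta$. Note that the truncation is inactive near the zero jet. Cover $\Sn$ by finitely many charts and use Proposition \ref{prop:c0conv}. On unit time intervals beyond some $T_0$ we obtain uniform $C^{2+\theta,1+\theta/2}$ bounds, with the jets of $v$ in the region where the equation is smooth and uniformly parabolic. Difference quotients and the Schauder estimates \cite[Chapter IV]{Lie96} then bound all derivatives, uniformly in time. Interpolation gives the convergence.
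\end{proof}

In particular $\kappa\to e^{-\varphi_\infty}(1,\dots,1)$. After increasing $T_0$, the hypersurfaces $M_t$ are strictly convex for $t\ge T_0$.

\section{Exponential convergence to the Wulff shape}\label{sec:conv}

For $t\ge T_0$ the residual $p=\varphi_t$ is smooth and tends to zero in $C^\infty$. Differentiating \eqref{eq:scalar} gives
\begin{equation}\label{eq:p-eq}
p_t=\cL_tp-m(1+p)p .
\end{equation}
Here $\cL_t$ is $e^{-m\varphi}$ times the linearization of $P$ at $\varphi(\cdot,t)$. It is uniformly elliptic, it has no zero-order term, and its coefficients have uniformly bounded derivatives of every order.

\begin{proof}[Proof of Theorem \ref{thm:main}]
In view of Propositions \ref{prop:residual} and \ref{prop:smooth} and Remark \ref{rem:optimal} below, only \eqref{eq:rate} remains. It suffices to prove it for large $t$.

\medskip\noindent\emph{The case $\alpha<1$.}
We argue as in \cite{SSY26}. By \eqref{eq:p-eq}, the quantity $E(t)=\max\abs{p(\cdot,t)}$ satisfies $E'\le-m(1-E)E$ almost everywhere. Since $E\to0$, this gives $E\le Ce^{-mt}$. Regard \eqref{eq:p-eq} as a linear equation for $p$. The Schauder estimates give $\norm{p}_{C^j}\le C_je^{-mt}$, and integration in time proves \eqref{eq:rate}.

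\medskip\noindent\emph{The case $\alpha=1$.}
Now the reaction term vanishes, and the decay comes from \eqref{eq:gap}. Let $\bar p(t)$ be the $\mu$-average of $p$, and put
\[
\td p=p-\bar p,\qquad D=-\int\td p\,\cL\td p\,d\mu,\qquad \eps(t)=\norm{\bn\varphi(\cdot,t)}_{C^2}.
\]
Then $D\ge\int\td p^{\,2}d\mu$ and $D\ge c\int\abs{\bn p}^2d\mu$. The coefficients of $\cL_t-\cL$ are $O(\eps(t))$ in $C^1$. One integration by parts gives, for large $t$,
\begin{equation}\label{eq:energy}
\frac12\frac d{dt}\int\td p^{\,2}\,d\mu\le-(1-C\eps(t))D\le-(1-C\eps(t))\int\td p^{\,2}\,d\mu .
\end{equation}
The function $p-\bar p(t-1)$ also solves \eqref{eq:p-eq}. Linear parabolic estimates on $[t-1,t]$ therefore give
\[
\norm{\bn p(\cdot,t)}_{C^j}\le C_j\norm{\td p(\cdot,t-1)}_{L^2}.
\]
Since $\eps(t)\to0$, \eqref{eq:energy} first yields $\norm{\bn p}_{C^j}\le C_je^{-t/2}$. As $\bn\varphi=-\int_t^\infty\bn p$, it follows that $\eps(t)$ is integrable. A second use of \eqref{eq:energy} yields $\norm{\td p}_{L^2}\le Ce^{-t}$, and hence $\norm{\bn\varphi}_{C^j}\le C_je^{-t}$. Finally $\abs{\varphi_t}=\abs{P[\varphi]-1}\le Ce^{-t}$, which proves \eqref{eq:rate}.
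\end{proof}

\begin{remark}[The rates are attained]\label{rem:optimal}
For $\alpha<1$, the constant solutions in Lemma \ref{lem:c0} decay exactly like $e^{-(1-\alpha)t}$. For $\alpha=1$ and small $X_*\ne0$, the translates $\partial W+e^{-t}X_*$ solve \eqref{eq:normflow} and approach $\partial W$ exactly like $e^{-t}$.
\end{remark}

\section{Curvature blow-up for non-ellipsoidal Wulff shapes}\label{sec:blowup}

In this section $F$ is given by \eqref{eq:quot} with $1\le l<k\le n-1$, so that $n\ge3$, and $W$ is not an ellipsoid. As $\kappa_1\to\infty$, with $\kappa'=(\kappa_2,\dots,\kappa_n)$ fixed in $\Gamma_{k-1}\subset\R^{n-1}$, the function $F$ tends to
\[
F_\infty(\kappa')=c_{k,l}\Big(\frac{\sigma_{k-1}(\kappa')}{\sigma_{l-1}(\kappa')}\Big)^{1/(k-l)} .
\]
This limit is positive and strictly increasing in each variable in $\Gamma_{k-1}$. It tends to zero at $\partial\Gamma_{k-1}$.

\subsection{The speed along an edge}
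The vector $\nu_W$ is the point of $\partial W$ whose cooriented tangent plane is parallel to that of $M$. So \eqref{eq:flow} is preserved when one linear map is applied to both $M$ and $W$, and we are free to choose linear coordinates $(s,y,z)\in\R\times\R^{n-1}\times\R$.

Write the upper part of $\partial W$ as $z=-\phi(s,y)$. Then $\phi$ is strictly convex and $D\phi$ is a diffeomorphism onto $\R^n$. For $\theta\in\R$ let $w(\theta)$ be the point where $D\phi=(\theta,0)$, and put
\[
g(\theta)=\phi_{yy}(w(\theta)),\qquad \cC_\theta=\{B:\ g(\theta)^{-1}B\text{ has eigenvalues in }\Gamma_{k-1}\}.
\]
Here $B$ ranges over symmetric $(n-1)\times(n-1)$ matrices. Each $\cC_\theta$ is an open convex cone containing the positive definite matrices. For $B\in\cC_\theta$ define
\[
\Psi(\theta,B)=\gamma(\theta,0,1)\,F_\infty\big(g(\theta)^{-1}B\big)^{-\alpha}.
\]
We shall see that $\Psi$ is the speed of an edge tangent to the $y$-plane, in the conormal direction $(\theta,0,1)$.

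\begin{lemma}\label{lem:cones}
The coordinates can be chosen so that, for some $\theta_*\ne0$, there is $B_*\in\cC_0$ with $\sigma_{k-1}(g(\theta_*)^{-1}B_*)<0$.
\end{lemma}

\begin{proof}
Given a point of $\partial W$, choose coordinates in which $D\phi=0$ and $D^2\phi=I$ there. The trace-free part of $D^3\phi$ at this point is a nonzero multiple of the cubic form of the Blaschke structure of $\partial W$. By the Maschke--Pick--Berwald theorem, a nondegenerate hypersurface with vanishing cubic form is a quadric \cite[Chapter II, Theorem 4.5]{NS94}. We may therefore choose the point so that the trace-free part is nonzero.

Consider the symmetric trilinear forms on $\R^n$ which vanish on all orthonormal triples. They form an $O(n)$-invariant space which contains the pure trace forms but not the harmonic cubic $x_1x_2x_3$. The harmonic cubics are irreducible, so this space consists of the pure trace forms only. Hence, after a rotation, $\phi_{sy_1y_2}(w(0))\ne0$. Since $w'(0)=(1,0)$, we get $g(0)=I$ and $g_{12}'(0)\ne0$. So $g(\theta_*)$ is not a multiple of $I$ for some $\theta_*\neq0$.

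In a suitable orthonormal basis $g(\theta_*)^{-1}=\operatorname{diag}(a_1,\dots,a_{n-1})$, where $a_1$ is the largest entry and $a_2<a_1$. Take
\[
B_*=\operatorname{diag}(-r,1,\dots,1,0,\dots,0),
\]
with $k-1$ entries equal to $1$. This is possible because $2\le k\le n-1$. We have $\sigma_i(B_*)=\binom{k-1}{i}-r\binom{k-1}{i-1}$, so $B_*\in\cC_0$ for $0<r<1/(k-1)$. On the other hand,
\[
\sigma_{k-1}(g(\theta_*)^{-1}B_*)=a_2\cdots a_k\Big(1-r\sum_{i=2}^k\frac{a_1}{a_i}\Big).
\]
The sum exceeds $k-1$. So this is negative for $r$ close to $1/(k-1)$.
\end{proof}

\begin{lemma}\label{lem:concave}
There are an affine map $\theta\mapsto B(\theta)$ and a number $\theta_0$ such that $B(\theta_0)\in\cC_{\theta_0}$ and
\begin{equation}\label{eq:concave}
\frac{d^2}{d\theta^2}\Psi(\theta,B(\theta))\Big|_{\theta=\theta_0}<0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $J$ be the closed interval between $0$ and $2\theta_*$. Fix $\eps>0$ so small that $B_*+\eps I\notin\cC_{\theta_*}$. For $q\in[0,1]$ let $B_q$ be the affine map with
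\[
B_q(0)=(1-q)I+qB_*\in\cC_0,\qquad B_q(2\theta_*)=\eps I .
\]
Let $\mathcal S$ be the set of $q$ for which $B_q(\theta)\in\cC_\theta$ for all $\theta\in J$. It is open in $[0,1]$ and contains $0$. It does not contain $1$, since $B_1(\theta_*)=\frac12(B_*+\eps I)$.

Suppose that the lemma is false. Then for each $q\in\mathcal S$ the function $\Psi(\theta,B_q(\theta))$ is convex on $J$. It is therefore bounded by its endpoint values, and these are bounded uniformly in $q\in[0,1]$. Since $F_\infty$ vanishes on $\partial\Gamma_{k-1}$, the set $\mathcal S$ is closed. This contradicts the connectedness of $[0,1]$.
\end{proof}

\subsection{Initial hypersurfaces close to an edge}
A smooth function $v(\theta,y)$ generates the maps
\begin{equation}\label{eq:legendre}
X=(v_\theta,\ y,\ v-\theta v_\theta),\qquad \xi=(\theta,\,-v_y,\,1),
\end{equation}
which satisfy $\ip{\xi}{dX}=0$. If $v$ depends on time, then $\ip{\xi}{\partial_\tau X}=v_\tau$. Where $v_{\theta\theta}=0$ we have $\partial_\theta X=0$. Where $v_{\theta\theta}>0$, the map $X$ parametrizes a graph $z=-f(s,y)$ with outer conormal $\xi$, and
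\begin{equation}\label{eq:hessf}
D^2f=\frac{\vartheta\otimes\vartheta}{v_{\theta\theta}}-v_{y_ay_b}\,dy_a\otimes dy_b,\qquad \vartheta=ds-v_{\theta y_a}dy_a .
\end{equation}
The anisotropic curvatures of this graph are the eigenvalues of $D^2f$ with respect to $D^2\phi$, the latter taken at the point where $D\phi=Df$.

As $v_{\theta\theta}\downarrow0$, the largest curvature $\kappa_1$ tends to $+\infty$. The others tend to the eigenvalues of $-v_{yy}$ with respect to $D^2\phi$ on $\ker\vartheta$. If $v_y=v_{\theta y}=0$, these are the eigenvalues of $-g(\theta)^{-1}v_{yy}$. Consequently the point
\[
(\theta,v_y,v_{\theta\theta},v_{\theta y},v_{yy})=(\theta_0,0,0,0,-B(\theta_0))
\]
has a neighborhood $\cN$ with the following property. At all points of $\cN$ with $v_{\theta\theta}>0$, the vector $\kappa'$ lies in a fixed compact subset of $\Gamma_{k-1}$, and $\kappa\in\Gamma_k$. The second assertion follows from $\sigma_j(\kappa)=\kappa_1\sigma_{j-1}(\kappa')+\sigma_j(\kappa')$.

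\begin{lemma}\label{lem:family}
There are a point $X_*$ and a smooth family of maps $X_q:\Sn\to\R^{n+1}$, $q\in[0,1]$, with smooth nonzero conormals $\xi_q$, such that:
\begin{enumerate}
\item[(i)] $\ip{X_q-X_*}{\xi_q}>0$ for all $q$, and for $q>0$ the map $X_q$ is an embedding onto a $k$-convex hypersurface;
\item[(ii)] $(X_q,\xi_q)$ is independent of $q$ outside a compact subset of one patch, and on this patch it is generated through \eqref{eq:legendre} by a function $v_q$ with jets in $\cN$ and $\partial_\theta^2v_q\ge0$;
\item[(iii)] $v_0=\mathrm{const}-\frac12B(\theta)[y,y]$ near $(\theta_0,0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For small $\delta>0$ put
\[
v_1=\frac\delta2(\theta-\theta_0)^2-\frac12B(\theta)[y,y].
\]
Near $(\theta_0,0)$ this generates a $k$-convex graph $z=-f_1$ through the origin, with $Df_1(0)=(\theta_0,0)$. Choose $X_*$ so that $\partial W+X_*$ passes through the origin with the same conormal, and write it there as $z=-f_0$. Then $f_1-f_0=O(\abs{\hat x}^2)$, where $\hat x=(s,y)$.

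For $\ell>0$ take a logarithmic cutoff $0\le\chi_\ell\le1$, supported in $\{\abs{\hat x}<\ell\}$ and equal to $1$ near $0$, with $\abs{\hat x}\abs{D\chi_\ell}+\abs{\hat x}^2\abs{D^2\chi_\ell}\le\ell$. On $\{\abs{\hat x}<\ell\}$ the function $f=f_0+\chi_\ell(f_1-f_0)$ satisfies
\[
Df=(\theta_0,0)+O(\ell),\qquad D^2f=(1-\chi_\ell)D^2f_0(0)+\chi_\ell D^2f_1(0)+O(\ell).
\]
For a fixed gradient the admissible Hessians form an open convex cone. So for small $\ell$, replacing $f_0$ by $f$ gives a closed $k$-convex hypersurface, star-shaped about $X_*$. Near the origin it is generated by $v_1$. This defines $X_1$.

Next let $0\le\beta\le1$ be a smooth even function, supported in $(-1,1)$ and equal to $1$ near $0$. There is an even $\varrho\in C_c^\infty(\R)$ with
\[
\varrho''(r)=-\beta(r)+\tfrac12\beta(r-3)+\tfrac12\beta(r+3),
\]
because the right side is even and has integral zero. Note that $\abs{\varrho''}\le1$. Fix a cutoff $0\le\chi(y)\le1$ with small support and $\chi=1$ near $0$. For small $a>0$ set
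\[
v_q=v_1+(1-q)\,\delta a^2\chi(y)\,\varrho\Big(\frac{\theta-\theta_0}{a}\Big).
\]
Then $q\delta\le\partial_\theta^2v_q\le2\delta$. All other derivatives of $v_q-v_1$ of order at most two are $O(a)$. This gives (ii), and (iii) follows from $\varrho''=-1$ near $0$. Positions and conormals change by $O(a)$, so $\ip{X_q-X_*}{\xi_q}>0$. For $q>0$ the map $X_q$ is a $k$-convex immersion. Radial projection from $X_*$ is then a local diffeomorphism of $\Sn$, hence a diffeomorphism. This proves (i).
\end{proof}

\subsection{Continuation through infinite curvature}

\begin{proof}[Proof of Theorem \ref{thm:blowup}]
The flow \eqref{eq:flow} commutes with translations. It therefore suffices to show that the evolution of $X_q$ blows up for some $q>0$, while remaining star-shaped about $X_*$.

\medskip\noindent\emph{Step 1: parallel hypersurfaces.}
By Lemma \ref{lem:family}(ii), the curvatures of $X_q$, $q>0$, are bounded below uniformly in $q$. Fix $\eps>0$ with $\eps\kappa_i\ge-\frac12$, and put
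\[
Y_q=X_q+\eps D\gamma(\xi_q),\qquad q\in[0,1].
\]
For $q>0$ this is an immersion with conormal $\xi_q$ and curvatures $\lambda_i=\kappa_i/(1+\eps\kappa_i)$, which are uniformly bounded. Hence
\[
\abs{dX_q(e)}+\abs{d(D\gamma(\xi_q))(e)}\le C\abs{dY_q(e)}
\]
for all tangent vectors $e$, uniformly in $q$. This inequality persists at $q=0$. The pair $(X_0,D\gamma(\xi_0))$ is an immersion, since on the patch it determines $(\theta,y)$. So $Y_0$ is a smooth immersion too. Its curvatures satisfy $\lambda_i\le1/\eps$. Equality holds only for $i=1$, at the points where $\partial_\theta^2v_0=0$.

\medskip\noindent\emph{Step 2: the extended equation.}
Define $\td F(\lambda)=F(\kappa)$ with $\kappa_i=\lambda_i/(1-\eps\lambda_i)$. Then $\td F^{k-l}$ is a symmetric rational function. In terms of $b=1/\lambda_1-\eps=1/\kappa_1$ it is
\[
\td F^{k-l}=c_{k,l}^{k-l}\,\frac{\sigma_{k-1}(\kappa')+b\,\sigma_k(\kappa')}{\sigma_{l-1}(\kappa')+b\,\sigma_l(\kappa')} .
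\]
For $\kappa'\in\Gamma_{k-1}$ this is smooth and positive across $b=0$, where $\td F=F_\infty(\kappa')$. Its $b$-derivative at $b=0$ has the sign of $\sigma_k\sigma_{l-1}-\sigma_{k-1}\sigma_l$, evaluated at $\kappa'$. This is negative by the Newton--Maclaurin inequalities. Thus $\td F$ is smooth and positive, with $\partial\td F/\partial\lambda_i>0$, on a neighborhood of the compact set of curvatures of $Y_0$. The flow
\begin{equation}\label{eq:extended}
\partial_\tau Y=\td F(\lambda)^{-\alpha}\nu_W
\end{equation}
is therefore strictly parabolic near $Y_0$. Write $Y$ as a normal graph over $Y_0$ and apply short-time existence \cite[Chapter 2]{Ger06}. We obtain $\tau_0>0$ and $q_0>0$ such that the solutions $Y_q(\cdot,\tau)$ exist on $[0,\tau_0]$ for $0\le q\le q_0$, and depend continuously on $q$ in $C^\infty$.

Let $\xi_q(\cdot,\tau)$ be their conormals, and put $X_q=Y_q-\eps D\gamma(\xi_q)$. Since $\ip{\xi}{d(D\gamma(\xi))}=0$ for every variation of $\xi$,
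\begin{equation}\label{eq:front}
\ip{\xi_q}{dX_q}=0,\qquad \ip{\xi_q}{\partial_\tau X_q}=\gamma(\xi_q)\,\td F^{-\alpha}.
\end{equation}
After decreasing $\tau_0$ and $q_0$, we have $\ip{X_q-X_*}{\xi_q}>0$ and $C^{-1}\le\td F\le C$ throughout.

Let $q>0$. As long as $\max\lambda_i<1/\eps$, the map $X_q$ is an immersion with $F(\kappa)=\td F(\lambda)\ge C^{-1}$. So $\kappa$ stays in $\Gamma_k$, and by \eqref{eq:front}, $X_q$ is the classical solution of \eqref{eq:flow}. The map $X_q$ fails to be an immersion exactly when some $\lambda_i$ equals $1/\eps$.

\medskip\noindent\emph{Step 3: formation of the singularity.}
Near the point $(\theta_0,0)$ of the patch, normalize the conormal so that its last component is $1$, and call its first component $\theta$. For small $q$ and $\tau$, the functions $(\theta,y)$ are still local coordinates. By \eqref{eq:front}, the function $v_q=\theta s+z$ generates $(X_q,\xi_q)$ through \eqref{eq:legendre}, and
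\[
\partial_\tau v_q=\gamma(\xi_q)\td F^{-\alpha}.
\]
Take $q=0$, $\tau=0$ and $y=0$. By Lemma \ref{lem:family}(iii), for $\theta$ near $\theta_0$ we have $v_y=v_{\theta y}=0$, $v_{\theta\theta}=0$ and $v_{yy}=-B(\theta)$. Hence $\partial_\tau v_0=\Psi(\theta,B(\theta))$ there. By \eqref{eq:concave},
\[
\partial_\theta^2v_0=0,\qquad \partial_\tau\partial_\theta^2v_0<0\qquad\text{at }(\theta,y,\tau)=(\theta_0,0,0).
\]
So $\partial_\theta^2v_0(\theta_0,0,\tau_1)<0$ for some small $\tau_1\in(0,\tau_0)$. By continuity the same holds for $v_q$ with some small $q>0$.

For this $q$ we have $\partial_\theta^2v_q(\theta_0,0,0)>0$. Thus $\partial_\theta^2v_q$ vanishes at an intermediate time, and at that time $X_q$ is not an immersion. There is consequently a first time $\tau_*\in(0,\tau_1)$ at which $\max\lambda_i=1/\eps$. On $[0,\tau_*)$ the solution is classical and star-shaped, $C^{-1}\le F\le C$, and
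\[
\max\kappa_i=\max\frac{\lambda_i}{1-\eps\lambda_i}\to\infty\qquad\text{as }\tau\uparrow\tau_* .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
If $W$ is not an ellipsoid, apply Theorem \ref{thm:blowup}. If $W$ is an ellipsoid, it is centered at the origin, and a linear map takes it to the unit ball. The function \eqref{eq:quot} is concave on $\Gamma_k$. So star-shaped admissible hypersurfaces evolve smoothly for all time, by \cite{Ger90,Urb90} for $\alpha=1$ and by \cite{Ger14} for $\alpha<1$.
\end{proof}

\begin{remark}[The endpoint cases]\label{rem:endpoints}
Theorem \ref{thm:main} covers all the quotients \eqref{eq:quot}, whereas Theorem \ref{thm:blowup} omits $k=n$ and $l=0$. For $k=n$ the cones $\cC_\theta$ all equal the positive cone, and Lemma \ref{lem:cones} is false. For $l=0$ and $2\le k\le n-1$ the cones still move, but $F$ is unbounded as $\kappa_1\to\infty$, so \eqref{eq:extended} is not available. We do not decide whether the flow by $\sigma_k^{-\alpha/k}$ can be singular before the time $T_0$. Nor do we know whether \eqref{eq:N} can be dropped when $\alpha=1$ and $W$ is arbitrary; it enters only through Lemma \ref{lem:parallel}. Finally, Theorem \ref{thm:blowup} rules out the classical flow proof of the anisotropic quermassintegral inequalities for star-shaped $k$-convex domains, but it does not decide the inequalities themselves.
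\end{remark}

\begin{thebibliography}{99}

\bibitem{AMZ13} B. Andrews, J. McCoy and Y. Zheng, Contracting convex hypersurfaces by curvature, \emph{Calc. Var. Partial Differential Equations} \textbf{47} (2013), 611--665.

\bibitem{CG01} B. Chow and R. Gulliver, Aleksandrov reflection and geometric evolution of hypersurfaces, \emph{Comm. Anal. Geom.} \textbf{9} (2001), 261--280.

\bibitem{CIL92} M. G. Crandall, H. Ishii and P.-L. Lions, User's guide to viscosity solutions of second order partial differential equations, \emph{Bull. Amer. Math. Soc.} \textbf{27} (1992), 1--67.

\bibitem{GWZ26} C. Gao, Y. Wei and R. Zhou, Higher regularity of the inverse anisotropic mean curvature flow, arXiv:2607.02067.

\bibitem{Ger90} C. Gerhardt, Flow of nonconvex hypersurfaces into spheres, \emph{J. Differential Geom.} \textbf{32} (1990), 299--314.

\bibitem{Ger06} C. Gerhardt, \emph{Curvature Problems}, International Press, Somerville, MA, 2006.

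\bibitem{Ger14} C. Gerhardt, Non-scale-invariant inverse curvature flows in Euclidean space, \emph{Calc. Var. Partial Differential Equations} \textbf{49} (2014), 471--489.

\bibitem{Gig06} Y. Giga, \emph{Surface Evolution Equations: A Level Set Approach}, Birkh\"auser, Basel, 2006.

\bibitem{GL09} P. Guan and J. Li, The quermassintegral inequalities for $k$-convex starshaped domains, \emph{Adv. Math.} \textbf{221} (2009), 1725--1732.

\bibitem{GRW15} P. Guan, C. Ren and Z. Wang, Global $C^2$-estimates for convex solutions of curvature equations, \emph{Comm. Pure Appl. Math.} \textbf{68} (2015), 1287--1325.

\bibitem{KM22} A. V. Kolesnikov and E. Milman, Local $L^p$-Brunn--Minkowski inequalities for $p<1$, \emph{Mem. Amer. Math. Soc.} \textbf{277} (2022), no. 1360.

\bibitem{LWW19} H. Li, X. Wang and Y. Wei, Surfaces expanding by non-concave curvature functions, \emph{Ann. Global Anal. Geom.} \textbf{55} (2019), 243--279.

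\bibitem{Li26} J. Li, The quermassintegral inequalities for $k$-convex spiral-star-shaped domains, arXiv:2610.35394.

\bibitem{Lie96} G. M. Lieberman, \emph{Second Order Parabolic Differential Equations}, World Scientific, Singapore, 1996.

\bibitem{NS94} K. Nomizu and T. Sasaki, \emph{Affine Differential Geometry}, Cambridge University Press, Cambridge, 1994.

\bibitem{Sav07} O. Savin, Small perturbation solutions for elliptic equations, \emph{Comm. Partial Differential Equations} \textbf{32} (2007), 557--578.

\bibitem{Sch14} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, Cambridge, 2014.

\bibitem{SSY26} H. Sheng, W. Sheng and J. Yang, Supercritical dual $k$-Minkowski flows with general prescribed data: a priori estimates and asymptotic convergence, arXiv preprint, September 2026.

\bibitem{Urb90} J. Urbas, On the expansion of starshaped hypersurfaces by symmetric functions of their principal curvatures, \emph{Math. Z.} \textbf{205} (1990), 355--372.

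\bibitem{Wang13} Y. Wang, Small perturbation solutions for parabolic equations, \emph{Indiana Univ. Math. J.} \textbf{62} (2013), 671--697.

\bibitem{WX22} Y. Wei and C. Xiong, A fully nonlinear locally constrained anisotropic curvature flow, \emph{Nonlinear Anal.} \textbf{217} (2022), Paper No. 112760.

\bibitem{Xia17a} C. Xia, Inverse anisotropic mean curvature flow and a Minkowski type inequality, \emph{Adv. Math.} \textbf{315} (2017), 102--129.

\bibitem{Xia17b} C. Xia, Inverse anisotropic curvature flow from convex hypersurfaces, \emph{J. Geom. Anal.} \textbf{27} (2017), 2131--2154.

\end{thebibliography}
\end{document}
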